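\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\ind}{\mathrm{Ind}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\susp}{\Sigma}

\begin{document}
\title{A short proof of the splitting theorem for the powers of cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Adamaszek's recursion for the homotopy types of the independence complexes of powers of cycles, with the exact multiplicities of all summands. The cycle is shortened by two elementary operations on graphs, each of which is used in two rounds.
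\end{abstract}
\maketitle

\section{Introduction}

The independent sets of a finite simple graph $G$ form a simplicial complex, the independence complex $\ind(G)$. This note concerns $\ind(P_n^r)$ and $\ind(C_n^r)$, where $P_n$ and $C_n$ are the path and the cycle with $n$ vertices, and the power $G^r$ is obtained from $G$ by joining all pairs of distinct vertices at distance at most $r$.

Kozlov \cite{Koz} determined these complexes up to homotopy for $r=1$ and asked about higher powers. For paths, Engstr\"om \cite{Eng1,Eng2} found the relation
\begin{equation}\label{eq:path}
\ind(P_k^r)\simeq\bigvee_{g=r+2}^{2r+1}\susp\,\ind(P_{k-g}^r),\qquad k\geq r+1.
\end{equation}
For cycles the question was answered by Adamaszek, whose theorem we reprove here.

\begin{theorem}[{\cite[Theorem 1.1]{Ada}}]\label{thm:main}
If $r\geq 1$ and $n\geq 5r+4$ then
$$\ind(C_n^r)\simeq\susp^2\,\ind(C_{n-(3r+3)}^r)\vee X_{n,r},$$
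where $X_{n,r}$ is a wedge of spaces $\susp^3\,\ind(P_{n-\ell}^r)$ with $4r+6\leq \ell\leq 6r+3$.
\end{theorem}

The number of summands for each $\ell$ is given in Corollary \ref{cor:count}. For a recent application of the theorem see \cite{Kim}.

The proof in \cite{Ada} realizes the whole double suspension as a subcomplex of $\ind(C_n^r)$. To that end three families of edges are inserted into $C_n^r$, two of them interleaved over $r-1$ stages. Most of the work goes into the structure of the resulting graph and into a case analysis of how each new edge interacts with the earlier ones. The summands of $X_{n,r}$ are identified in a further calculation.

We need no model of the double suspension, because we take off one suspension at a time. The proof follows the scheme
\begin{equation}\label{eq:scheme}
C_n^r\xrightarrow{\text{insert edges}}G_1\xrightarrow{\text{eliminate a vertex}}G_2\xrightarrow{\text{insert edges}}G_3\xrightarrow{\text{eliminate a vertex}}C_{n-(3r+3)}^r.
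\end{equation}
Each elimination accounts for one suspension. Each inserted edge splits off the double suspension of the complex of a single path power, so the summands can be read off as they appear.

The criterion for inserting an edge is Adamaszek's \cite[Theorem 3.7]{Ada} and rests on a decomposition of Meshulam \cite{Mesh}. Vertex elimination is a mild extension of Barmak's theorem on vertices which lie in no triangle \cite[Section 3]{Bar}. The edges of our first round have the same lengths, and the same auxiliary vertices, as the ``first groups'' of \cite{Ada}. The new idea is to insert just those which jump over one fixed vertex. This turns the independence complex of its neighbourhood into a path, and the vertex can then be eliminated.

Both operations, as well as \eqref{eq:path}, are justified in Section \ref{sect:operations}. Theorem \ref{thm:main} is proved in Section \ref{sect:powers}.

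\section{Notation}\label{sect:notation}

The open and closed neighbourhoods of a vertex are $N(v)$ and $N[v]=N(v)\cup\{v\}$. We write $G[W]$ for the subgraph induced by $W$, $G\setminus W$ for the subgraph induced by the other vertices, and $G\cup(u,v)$ for $G$ with the undirected edge $(u,v)$ inserted. For $k\leq 0$ the graph $P_k^r$ has no vertices and its independence complex is $\{\emptyset\}=S^{-1}$. The join is denoted by $\ast$, and $\susp K=S^0\ast K$.

If $\sigma$ is a nonempty face of a complex $K$, its \emph{deletion} $K\setminus\sigma$ consists of the faces which do not contain $\sigma$, and its \emph{link} $\lk\,\sigma$ of the faces $\tau$ disjoint from $\sigma$ with $\tau\cup\sigma\in K$. Topologically $K$ arises from $K\setminus\sigma$ by attaching a cone over $\partial\sigma\ast\lk\,\sigma$. We use the following standard facts (see \cite[Chapter 0]{Hat}).
\begin{itemize}
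\item[(T1)] If $\partial\sigma\ast\lk\,\sigma$ lies in a contractible subcomplex of $K\setminus\sigma$ then $K\simeq (K\setminus\sigma)\vee\susp^{|\sigma|}\,\lk\,\sigma$. In particular $K\simeq K\setminus\sigma$ when $\lk\,\sigma$ is contractible.
\item[(T2)] If $A$ is a contractible subcomplex of $K$ then $K\simeq K/A$. If moreover $K=A\cup B$ for a contractible subcomplex $B$ then $K\simeq\susp(A\cap B)$.
\end{itemize}
Up to homotopy, suspension distributes over wedge sums. All wedge sums in Section \ref{sect:powers} are formed from connected spaces, so base points play no role.

\section{Two operations on graphs}\label{sect:operations}

The first operation inserts an edge at the cost of one wedge summand.

\begin{lemma}[Edge insertion, after \cite{Ada}]\label{lem:insert}
Let $u,v$ be distinct non-adjacent vertices of $G$ and let $Q=G\setminus(N[u]\cup N[v])$. Suppose that $p\in N(v)$ and $q\in N(u)$ have no neighbours in $Q$ and that none of $(u,p)$, $(p,q)$, $(q,v)$ is an edge of $G$. Then
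$$\ind(G)\simeq\ind(G\cup(u,v))\vee\susp^2\,\ind(Q).$$
\end{lemma}
\begin{proof}
The face $\sigma=\{u,v\}$ of $\ind(G)$ has deletion $\ind(G\cup(u,v))$ and link $\ind(Q)$. The faces $\{u,p\}$, $\{p,q\}$, $\{q,v\}$ form a path $\Lambda$, and by assumption
$$\partial\sigma\ast\ind(Q)\subseteq\Lambda\ast\ind(Q)\subseteq\ind(G\cup(u,v)).$$
The middle complex is contractible, so (T1) applies.
\end{proof}

The second operation removes a vertex, together with its neighbours, at the cost of one suspension. When $N(v)$ is an independent set its hypothesis holds automatically, and it becomes Barmak's theorem.

\begin{lemma}[Vertex elimination]\label{lem:eliminate}
Let $v$ be a non-isolated vertex of $G$. For an independent set $\tau$ of $G\setminus N[v]$, possibly empty, put
$$F(\tau)=\{w\in N(v)\ :\ w\text{ has no neighbour in }\tau\}.$$
Suppose that $\ind(G[F(\tau)])$ is contractible whenever $F(\tau)\neq\emptyset$. Then $\ind(G)\simeq\susp\,U$, where $U$ is the subcomplex of $\ind(G\setminus N[v])$ formed by all $\tau$ with $F(\tau)\neq\emptyset$.
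\end{lemma}
\begin{proof}
Consider the subcomplexes
$$A=v\ast\ind(G\setminus N[v]),\qquad B=\{\tau\cup\rho\ :\ \tau\in U,\ \rho\in\ind(G[F(\tau)])\}.$$
An independent set lies in $A$ if it misses $N(v)$ and in $B$ if it meets $N(v)$. Thus $A\cup B=\ind(G)$. Moreover $A\cap B=U$ and $A$ is a cone, so by (T2) it suffices to show that $B$ is contractible.

Delete from $B$ the nonempty faces $\tau\in U$ one at a time, larger ones first. When the turn of $\tau$ comes its link is $\ind(G[F(\tau)])$, so by (T1) the homotopy type does not change. What remains at the end is the contractible complex $\ind(G[F(\emptyset)])$.
\end{proof}

\begin{example}[\cite{Bar}]
Take $G=C_n$ on the vertex set $\mathbb{Z}/n$, with $n\geq 6$, and $v=0$. Then $N(0)=\{-1,1\}$ is independent, and $F(\tau)$ is empty exactly when $\tau$ contains both $-2$ and $2$. Hence $U=\ind(C_{n-3})$ and we get Kozlov's relation $\ind(C_n)\simeq\susp\,\ind(C_{n-3})$. For $r=1$ the scheme \eqref{eq:scheme} amounts to running this argument twice.
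\end{example}

For completeness we recall why the relation for paths holds.

\begin{proof}[Proof of \eqref{eq:path}]
Number the vertices of the path $1,\ldots,k$. The independent sets which miss the clique $\{2,\ldots,r+1\}$ form a cone $A$ with apex $1$. Any other independent set contains exactly one vertex $j$ of this clique, and $\lk\,j\cong\ind(P_{k-r-j}^r)$ is contained in $A$. Therefore $\ind(P_k^r)/A$ is the wedge of the spaces $\susp\,\lk\,j$ for $2\leq j\leq r+1$, and we conclude by (T2).
\end{proof}

\section{Powers of cycles}\label{sect:powers}

Fix $r\geq 1$ and $n\geq 5r+4$, and put $m=n-(3r+3)\geq 2r+1$. The vertex set of $C_n^r$ is $\mathbb{Z}/n$. We give names to the consecutive vertices $-(2r+1),\ldots,2r+1$ as follows:
$$x_1,\ldots,x_r,\quad s,\quad a_1,\ldots,a_r,\quad 0,\quad b_1,\ldots,b_r,\quad t,\quad y_1,\ldots,y_r.$$
That is, $s=-(r+1)$, $t=r+1$ and
$$x_i=i-2(r+1),\qquad a_i=i-(r+1),\qquad b_i=i,\qquad y_i=i+(r+1).$$
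We treat these vertices as integers. Since $n-(4r+2)>r$, two of them are adjacent in $C_n^r$ exactly when they differ by at most $r$. The graph $P=C_n^r\setminus N[0]$ is the $r$-th power of the path
$$t,\ y_1,\ldots,y_r,\ z_1,\ldots,z_m,\ s,$$
where $z_k=2r+1+k$, so that $x_i$ is the vertex $z_{m-r+i}$. At its two ends $P$ has the cliques
$$Y=\{t,y_1,\ldots,y_r\},\qquad X=\{x_1,\ldots,x_r,s\}.$$

The graphs in \eqref{eq:scheme} are defined as follows.
\begin{itemize}
\item $G_1$ is $C_n^r$ with the additional edges $(u,v)$ for all integers $u<0<v$ with $r+3\leq v-u\leq 2r+1$.
\item $G_2$ is $P$ with the additional edges $(s,t)$ and $(x_i,y_j)$ for all $i>j$.
\item $G_3$ is $P$ with the additional edges $(s,t)$ and $(x_i,y_j)$ for all $i\neq j$.
\end{itemize}

\begin{proposition}\label{prop:steps}
There are homotopy equivalences
\begin{itemize}
\item[a)] $\displaystyle\ind(C_n^r)\simeq\ind(G_1)\vee\bigvee_{h=r+3}^{2r+1}\bigvee^{h-1}\susp^2\,\ind(P_{n-2r-1-h}^r)$,
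\item[b)] $\ind(G_1)\simeq\susp\,\ind(G_2)$,
\item[c)] $\displaystyle\ind(G_2)\simeq\ind(G_3)\vee\bigvee_{d=1}^{r-1}\bigvee^{r-d}\susp^2\,\ind(P_{n-5r-4-d}^r)$,
\item[d)] $\ind(G_3)\simeq\susp\,\ind(C_m^r)$.
\end{itemize}
\end{proposition}

\begin{proof}
\textbf{a)} There are $h-1$ additional edges $(u,v)$ of each length $h=v-u$. We insert them one at a time, longer ones first, using Lemma \ref{lem:insert} with $p=v-1$ and $q=u+1$. The pairs $(u,p)$, $(p,q)$, $(q,v)$ have lengths greater than $r$ and smaller than $h$, so they are not edges of the current graph.

As $h\leq 2r+1$, in $C_n^r$ we have $N[u]\cup N[v]=\{u-r,\ldots,v+r\}$. The complementary arc $W$ induces a $P_{n-2r-1-h}^r$ in $C_n^r$, and no edge of $C_n^r$ joins it to $u$, $v$, $p$ or $q$. The additional edges do not affect these two properties. Indeed, let $(u',v')$ be one of them, with $u'<0<v'$. If $v'\in W$ then $v'\geq v+r+1$, whence
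$$q<v-r\leq u'<0\leq p.$$
Symmetrically, $u'\in W$ implies $q<v'<p$. So the lemma applies with $Q\cong P_{n-2r-1-h}^r$.

\textbf{b)} We apply Lemma \ref{lem:eliminate} to the vertex $0$ of $G_1$. Every additional edge has an end in $N(0)$, so $G_1\setminus N[0]=P$. The set $N(0)$ consists of two cliques, the $a$'s and the $b$'s. The vertices $a_i$ and $b_j$ are non-adjacent exactly when $b_j-a_i\in\{r+1,r+2\}$, that is, when $j\in\{i,i+1\}$. Hence the complex $\ind(G_1[N(0)])$ is the path
$$\Pi:\qquad b_1,\ a_1,\ b_2,\ a_2,\ \ldots,\ b_r,\ a_r.$$
The vertices of $P$ outside $X\cup Y$ have no neighbours on $\Pi$. For the others the definition of $G_1$ gives the following table.
$$
\begin{array}{l|c|c|c|c}
\text{vertex} & x_i & s & t & y_j\\ \hline
\text{its non-neighbours on }\Pi & b_i,a_i,\ldots,b_r,a_r & b_1 & a_r & b_1,a_1,\ldots,b_j,a_j
\end{array}
$$
Indeed, $a_k-x_i=r+1+(k-i)$ and $b_k-x_i=2r+2+(k-i)\geq r+3$, so each of $a_k,b_k$ is adjacent to $x_i$ exactly when $k<i$. The vertex $s$ is adjacent to all $a_k$, and to $b_k$ exactly when $b_k-s=r+1+k\geq r+3$. The entries for $t$ and $y_j$ are the mirror images of these.

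Every entry of the table is a subpath of $\Pi$. So is every nonempty $F(\tau)$, being an intersection of subpaths, and this is the hypothesis of the lemma. An independent set $\tau$ has at most one vertex in $X$ and at most one in $Y$. By the table, $F(\tau)$ is therefore empty exactly when $\tau$ contains $\{s,t\}$ or some $\{x_i,y_j\}$ with $i>j$. In other words $U=\ind(G_2)$.

\textbf{c)} We insert the edges $(u,v)=(x_i,y_j)$, $i<j$, in any order, using Lemma \ref{lem:insert} with $p=y_i$ and $q=s$. The pairs $(x_i,y_i)$, $(y_i,s)$, $(s,y_j)$ are not edges even in $G_3$. All edges which are not in $P$ have both ends in $X\cup Y\subseteq N[u]\cup N[v]$, so $Q$ and the edges incident to it can be read off in $P$. The vertices of $Q$ are the $z_k$ with $j<k<m-2r+i$, and none of them is adjacent to $y_i$ or $s$. So the lemma applies with $Q\cong P_{n-5r-4-d}^r$, where $d=j-i$. Each value of $d$ occurs $r-d$ times.

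\textbf{d)} We apply Lemma \ref{lem:eliminate} to the vertex $t$ of $G_3$. Here $N(t)=\{s,y_1,\ldots,y_r\}$ and $G_3\setminus N[t]$ is the graph $P_m^r$ on $z_1,\ldots,z_m$. If $\tau$ contains no $x_i$ then $s\in F(\tau)$ and $\ind(G_3[F(\tau)])$ is a cone with apex $s$. Otherwise $\tau$ contains exactly one $x_i$, and $F(\tau)\subseteq\{y_i\}$. Thus the hypothesis of the lemma holds, and $F(\tau)$ is empty exactly when $\tau$ contains some $x_i=z_{m-r+i}$ together with one of the neighbours $z_1,\ldots,z_i$ of $y_i$. The pairs $(z_{m-r+i},z_k)$ with $1\leq k\leq i\leq r$ are precisely the edges of $C_m^r$ missing from $P_m^r$. Hence $U=\ind(C_m^r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The four parts of Proposition \ref{prop:steps} combine to $\ind(C_n^r)\simeq\susp^2\,\ind(C_m^r)\vee X_{n,r}$ with
\begin{equation}\label{eq:X}
X_{n,r}\simeq\bigvee_{h=r+3}^{2r+1}\bigvee^{h-1}\susp^2\,\ind(P_{n-2r-1-h}^r)\ \vee\ \bigvee_{d=1}^{r-1}\bigvee^{r-d}\susp^3\,\ind(P_{n-5r-4-d}^r).
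\end{equation}
Since $n-2r-1-h\geq r+2$, relation \eqref{eq:path} expands each double suspension in \eqref{eq:X} into the wedge of the spaces $\susp^3\,\ind(P_{n-\ell}^r)$ with $h+3r+3\leq\ell\leq h+4r+2$. The other summands already have this form, with $\ell=5r+4+d$. In both cases $4r+6\leq\ell\leq 6r+3$.
\end{proof}

The multiplicities stated in \cite[Corollary 6.5]{Ada} are now sums of arithmetic progressions.

\begin{corollary}\label{cor:count}
The number of copies of $\susp^3\,\ind(P_{n-\ell}^r)$ in $X_{n,r}$ is
$$\begin{cases}
\frac12(\ell-4r-5)(\ell-2r-2) & \text{for } 4r+6\leq\ell\leq 5r+4,\\[2pt]
\frac12(6r+4-\ell)(\ell-2r-1) & \text{for } 5r+5\leq\ell\leq 6r+3.
\end{cases}$$
\end{corollary}
\begin{proof}
In the first range only the double suspensions in \eqref{eq:X} contribute, giving $\sum_{h=r+3}^{\ell-3r-3}(h-1)$ copies. In the second range they give $\sum_{h=\ell-4r-2}^{2r+1}(h-1)$ copies, and the term with $d=\ell-5r-4$ gives $6r+4-\ell$ more.
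\end{proof}

\begin{remark}
As in \cite{Ada}, the initial values $n<5r+4$ of the recursion are not treated here. See \cite[Remark 6.6]{Ada} for pointers to other methods of computing them, and \cite{Kim} for the case $r=3$.
\end{remark}

\end{document}
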